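\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Tail of the rogue wave distribution in integrable turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical fiber experiments have shown that a Gaussian, partially coherent wave acquires heavy-tailed statistics under the focusing one-dimensional nonlinear Schr\"odinger equation. We derive the tail from the equation, in a periodic time window and for exponentially decaying spectra, without any closure or soliton gas hypothesis. The probability of exceeding a large power $P$ is bounded by $\exp(-\kappa\sqrt P)$ at all distances, with an explicit $\kappa$. This bound is sharp at each fixed distance when the mean power is small enough compared with the threshold. For arbitrary mean power, the exponent $1/2$ is exact for the distribution averaged along the fiber, and the tail is heavier than that of every Gaussian field at each positive distance. The proof combines a sharp bound of the amplitude by the energy with a stability estimate for breathers of arbitrarily high order.
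\end{abstract}

\maketitle

Light in optical fibers and waves on deep water obey, at leading order, the same focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE). Both display rogue waves (RW), that is, large peaks which are much more frequent than Gaussian statistics would allow \cite{Solli,Onorato}. The evolution of random data under such an integrable equation is known as {\it integrable turbulence} \cite{Zakharov}.

Walczak, Randoux and Suret measured the probability density function (PDF) of the power of a partially coherent wave before and after a fiber \cite{WRS}. They found that an exponential PDF develops a heavy tail, reproduced this by simulating the 1D-NLSE, and suggested that breathers are responsible. They did not determine the law of the tail.

Two theories have since been developed. For narrow spectra and long distances, soliton gas theory predicts a doubling of the kurtosis \cite{Congy24} and the PDF $2K_0(2\sqrt{P/\langle P\rangle})$. This PDF was proposed in Ref.~\cite{ARS} and recently derived by Congy and El from a soliton gas resolution conjecture \cite{CongyEl}. In large deviation theory, the tail is obtained from an optimal input, or instanton, which is computed numerically \cite{DGV,AG}.

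Rigorous results concern weak nonlinearity. There the Gaussian rate persists for the periodic 1D-NLSE \cite{GGKS} and for the Korteweg--de Vries equation \cite{BG}, while it is lowered in a spatially modulated model \cite{Grande}. The closest work is that of Xu and Li \cite{XuLi}. Using a neighborhood of one Akhmediev breather, they show that the Gaussian rate can fail for quasi-periodic data, without determining what replaces it. To our knowledge, {\it no non-Gaussian tail law has been proved for the 1D-NLSE with Gaussian input}.\\

In this letter, we prove such a law, with its exponent and, in a wide regime, its constant. We rescale the equation and the time window so that
\begin{equation}\label{nls}
i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=0,\quad \psi(z,t+\pi)=\psi(z,t).
\end{equation}
The input is the stationary Gaussian field
\begin{equation}\label{input}
\psi(0,t)=\sum_{n\in\mathbb Z}\hat\psi_n\frac{e^{2int}}{\sqrt\pi},\qquad \hat\psi_n=\sqrt{\varepsilon S_n}\,g_n .
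\end{equation}
The $g_n$ are independent standard complex Gaussian variables, and $0<\varepsilon\le1$. We assume that $S_0=\max S_n$ and
\[
ce^{-\rho|n|}\le S_n\le Ce^{-\rho'|n|}
\]
for some $c,C,\rho,\rho'>0$. This includes the sech spectrum of Ref.~\cite{WRS}, at any mean power since $S_0$ is arbitrary. (The simulations of Ref.~\cite{WRS} randomize only the phases, whereas the field (\ref{input}) is exactly Gaussian.) Almost surely the solution is smooth and global \cite{Bourgain}. It conserves the energy $W=\int_0^\pi|\psi|^2dt$.

Let $\mathcal P_z(A)=\mathbb P(|\psi(z,t)|\ge A)$, which does not depend on $t$. At the input, $-\ln\mathcal P_0(A)=\pi A^2/(\varepsilon\sum S_n)$. Propagation changes this quadratic law as follows.

{\bf Theorem.} {\it Fix $0<\delta<1$ and $Z>0$. There are constants $C$ and $A_0$, depending only on $\delta$, $Z$ and $(S_n)$, such that for all $0<\varepsilon\le1$ and $A\ge A_0$,
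\begin{equation}\label{upper}
\mathbb P\Big(\sup_{z,t}|\psi|\ge A\Big)\le\exp\Big[-(1-\delta)\frac{2A}{\varepsilon S_0}\Big],
\end{equation}
and, for $CA^{-1/2}\le z\le Z$,
\begin{equation}\label{lower}
\mathcal P_z(A)\ge\exp\Big[-(1+\delta)\frac{2A}{\varepsilon S_0}-CzA^{3/2}\Big].
\end{equation}}

Three consequences follow directly.

(i) At each fixed $z>0$, as $A\to\infty$ with $\varepsilon\sqrt A\to0$,
\begin{equation}\label{sharp}
-\ln\mathcal P_z(A)\sim\frac{2A}{\varepsilon S_0}.
\end{equation}

(ii) For fixed $\varepsilon$, let $\overline{\mathcal P}(A)=Z^{-1}\int_0^Z\mathcal P_z(A)dz$ be the tail averaged along the fiber. Integrating (\ref{lower}) over $1\le z\sqrt A/C\le2$ gives, for large $A$,
\begin{equation}\label{average}
(1-\delta)\frac{2}{\varepsilon S_0}\le\frac{-\ln\overline{\mathcal P}(A)}{A}\le(1+\delta)\frac{2}{\varepsilon S_0}+C',
\end{equation}
with $C'$ independent of $\varepsilon$. The same bounds hold for the probability that $|\psi|$ reaches $A$ somewhere in $0\le z\le Z$. These tails are therefore exponential in the amplitude {\it at any strength of the nonlinearity}.

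(iii) For fixed $\varepsilon$ and any $z>0$, $\mathcal P_z(A)\ge e^{-C''A^{3/2}}$ for large $A$. Hence $\langle e^{\theta|\psi(z,t)|^2}\rangle=\infty$ for every $\theta>0$.\\

We first prove the upper bound. Equation (\ref{nls}) is the compatibility condition of the Lax pair $f_t=Uf$, $f_z=Vf$ \cite{ZS}, where
\begin{gather*}
U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\\
V=\lambda U+\tfrac i2\sigma_3(|\psi|^2+Q_t).
\end{gather*}
The Hermitian part of $U$ is $({\rm Im}\,\lambda)\sigma_3$. The propagator over a time $s$ therefore has norm at most $e^{|s\,{\rm Im}\lambda|}$, whatever $\psi$ is. Let $M(\lambda)$ be the propagator from $t$ to $t+\pi$. It is entire in $\lambda$ and belongs to $SU(2)$ for real $\lambda$. Its trace $\Delta(\lambda)$ does not depend on $z$ or $t$.

{\bf Lemma 1.} {\it Every smooth solution of (\ref{nls}) satisfies
\[
\sup_{z,t}|\psi|\le\tfrac12W+Cb^{3/2},\qquad b=1+\|\psi(0,\cdot)\|_{C^2},
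\]
with an absolute constant $C$.}

This is related to the bound of Bertola and Tovbis \cite{BT}, which controls a finite-gap solution by its spectral bands. Lemma 1 applies to all smooth data and involves no spectral information.

{\it Proof.} At $z=0$, set $R=2b^{3/2}$ and substitute $f=Gy$ with
\[
G=I-\frac{i\sigma_3Q}{2\lambda}+\frac{Q_t}{4\lambda^2}.
\]
Using $Q^2=-|\psi|^2$ and $\sigma_3Q=-Q\sigma_3$, we find for $|\lambda|\ge R$
\[
y_t=\Big[-i\Big(\lambda+\frac{|\psi|^2}{2\lambda}\Big)\sigma_3+O\Big(\frac{R^2}{|\lambda|^2}\Big)\Big]y .
\]
For $\lambda$ real or on the positive imaginary axis, Duhamel's formula gives
\begin{equation}\label{wkb}
M=G\big[e^{-ip\sigma_3}+O(e^{{\rm Im}\,p}R^2/|\lambda|^2)\big]G^{-1},
\end{equation}
where $p=\pi\lambda+W/(2\lambda)$. The same formula holds at any $z$, with a different $R$. At $\lambda=i\kappa$, $\kappa\to\infty$, it yields
\begin{align}
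e^{-\pi\kappa}\Delta&=1-\frac W{2\kappa}+O(\kappa^{-2}),\label{delta}\\
e^{-\pi\kappa}\sigma_3(2M-\Delta)&=I+\frac{\sigma_3Q-W/2}{\kappa}+O(\kappa^{-2}).\nonumber
\end{align}

Fix $(z,t)$. Let $x$ be a unit eigenvector of the Hermitian matrix $\sigma_3Q$ with eigenvalue $|\psi(z,t)|$. The function
\[
F(\lambda)=e^{i\pi\lambda}x^\dagger\sigma_3(2M-\Delta)x
\]
is analytic and bounded in the closed upper half-plane, and $\kappa\ln|F(i\kappa)|\to|\psi(z,t)|-W/2$. For real $\lambda$, write $\Delta=2\cos\theta$. Then $|F|\le\|2M-\Delta\|=|2\sin\theta|$. The Poisson inequality for $\ln|F|$ gives
\begin{equation}\label{poisson}
|\psi(z,t)|-\frac W2\le\limsup_{\kappa\to\infty}\frac1\pi\int_{\mathbb R}\frac{\kappa^2\ln|2\sin\theta|}{\kappa^2+\lambda^2}\,d\lambda .
\end{equation}
The right side is conserved, so we evaluate it at $z=0$.

The interval $|\lambda|\le R$ contributes at most $2R\ln2$ to the integral. For $|\lambda|>R$, Eq.~(\ref{wkb}) shows that $M$ is similar to an $O(R^2/\lambda^2)$ perturbation of the unitary matrix $e^{-ip\sigma_3}$. Thus $|\sin\theta|\le|\sin p|+CR^2/\lambda^2$. Since $\ln(1+s)\le Cs^{3/4}$,
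\[
\ln|2\sin\theta|\le\ln|2\sin p|+C(R/|\lambda|)^{3/2}|\sin p|^{-3/4}.
\]
Because $W\le\pi b^2$, the derivative $p'$ lies in $[7\pi/8,\pi]$ and increases with $|\lambda|$. The last term therefore integrates to $O(R)$. In the other term we take $p$ as the variable. The weight $\kappa^2/[(\kappa^2+\lambda^2)p']$ is monotone on each half-line and lies in $[0,1]$. The periodic function $\ln|2\sin p|$ has zero mean, hence a bounded primitive. Integration by parts bounds this contribution by $O(1)$, uniformly in $\kappa$. $\square$

For the input (\ref{input}), $W=\varepsilon\sum S_n|g_n|^2$. The Cauchy--Schwarz inequality gives $(b-1)^2\le C\varepsilon\sum\sqrt{S_n}|g_n|^2$. By Lemma 1 and Young's inequality, for every $\nu>0$,
\[
\sup_{z,t}|\psi|\le\frac\varepsilon2\sum_n\big(S_n+\nu\sqrt{S_n}\big)|g_n|^2+C_\nu .
\]
Take $\vartheta=(1-\delta/2)/S_0$, and $\nu$ so small that $\vartheta(S_0+\nu\sqrt{S_0})<1$. Markov's inequality bounds the left side of (\ref{upper}) by
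\[
e^{-2\vartheta(A-C_\nu)/\varepsilon}\prod_n\big[1-\vartheta(S_n+\nu\sqrt{S_n})\big]^{-1}.
\]
The product converges and $\varepsilon\le1$, so (\ref{upper}) follows.\\

For the lower bound we need inputs that nearly saturate Lemma 1, and enough of them. We may assume $\delta\le1/10$. Let $N$ be a large integer and set
\begin{gather*}
a=N+\tfrac12,\qquad J=\{k\in\mathbb N:\delta N\le k\le(1-\delta)N\},\\
\eta_k=\sqrt{a^2-k^2},\qquad\lambda_k=i\eta_k\qquad(k\in J).
\end{gather*}
From now on, $c$ and $C$ denote positive constants that may change from line to line. They are independent of $N$, $\varepsilon$ and the distance. Note that $cN^2\le2k\eta_k\le a^2$.

We recall the Darboux transformation \cite{MS}. Given nonzero vectors $v_k\in\mathbb C^2$, $k\in J$, put $\Gamma_{kj}=v_k^\dagger v_j/(\eta_k+\eta_j)$ and
\begin{gather*}
D(\lambda)=I-i\sum_{j,k}\frac{v_j(\Gamma^{-1})_{jk}v_k^\dagger}{\lambda+i\eta_k},\\
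K=\sum_{j,k}v_j(\Gamma^{-1})_{jk}v_k^\dagger .
\end{gather*}
These matrices depend only on the directions of the $v_k$. For any ordering of $J$, $D$ is the unique product of factors $I-2i\eta_kP_k/(\lambda+i\eta_k)$, with rank-one orthogonal projectors $P_k$, such that $D(\lambda_k)v_k=0$ for all $k$. In particular
\[
\det D=B(\lambda)=\prod_{k\in J}\frac{\lambda-i\eta_k}{\lambda+i\eta_k}.
\]
If each $v_k(z,t)$ solves the Lax pair of a solution $q$ at $\lambda_k$, then $q[v]=q+2K_{12}$ solves the 1D-NLSE, and $D$ maps Lax solutions of $q$ to Lax solutions of $q[v]$. We use three further properties.

{\it Inversion.} The range of $D(\lambda_k)$ is spanned by a Lax solution $w_k$ of $q[v]$. The adjugate ${\rm adj}\,D=BD^{-1}$ is a product of the same type and annihilates $w_k$ at $\lambda_k$. It is therefore the Darboux matrix of the $w_k$, and $q[v][w]=q$.

{\it Periodicity.} If $q$ and the directions of the $v_k$ are $\pi$-periodic in $t$, so is $q[v]$. Its monodromy matrix is $DMD^{-1}$, so by (\ref{delta}) it has the same energy as $q$.

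{\it Conditioning.} Let $B_k=\prod_{j\ne k}|\eta_j-\eta_k|/(\eta_j+\eta_k)$ and $m=|J|\ge N/2$. We have $|\eta_j-\eta_k|\ge\delta|j-k|/2$ and $\prod_{j\ne k}|j-k|\ge2^{1-m}(m-1)!$. Hence $B_k\ge e^{-CN}$. Placing the $k$th factor of $D$ on the right shows that
\begin{equation}\label{Dnorm}
e^{-CN}\le B_k\le\|D(\lambda_k)\|\le1 .
\end{equation}
For unit vectors $v_k$, $\Gamma$ is the entrywise product of a Gram matrix with unit diagonal and the Cauchy matrix $1/(\eta_j+\eta_k)$. By Schur's product theorem, its least eigenvalue is at least that of the Cauchy matrix. The inverse of the latter has diagonal entries $2\eta_k/B_k^2$. Thus $\|\Gamma^{-1}\|\le e^{CN}$.

Now regard $K$ and $D(\lambda_k)$ as rational functions of the independent variables $v_j$ and $v_j^\dagger$. Near any vectors with $|\ln|v_j||=O(N)$, the last bound implies that
\begin{equation}\label{cond}
\begin{gathered}
\text{their derivatives of order $\le3$ are at most $e^{CN}$}\\
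\text{in a neighborhood of radius $e^{-CN}$.}
\end{gathered}
\end{equation}

We apply this transformation to the plane wave $q=ae^{ia^2z}$. It is convenient to place the output of the fiber at $z=0$ and the input at $z=-\ell$. The Lax pair of $q$ has the fundamental solution $\Omega\,e^{(t+\lambda z)X}$, where
\[
\Omega=e^{ia^2z\sigma_3/2},\qquad X(\lambda)=\begin{pmatrix}-i\lambda&a\\-a&i\lambda\end{pmatrix}.
\]
Let $v_k$ be the solution at $\lambda_k$ that equals $(1,1)^T$ at the origin. The real matrix $X(\lambda_k)$ has eigenvalues $\pm ik$ and eigenvectors $(a,\pm ik-\eta_k)^T$. Consequently
\begin{equation}\label{vk}
v_k\propto\Omega\,(r_k+\zeta_k\bar r_k),\qquad\zeta_k=e^{-2ikt+2k\eta_kz},
\end{equation}
where $r_k$ is a constant unit vector with $X(\lambda_k)r_k=ikr_k$ and $|\det(r_k,\bar r_k)|=k/a$.

The solution $\phi=q[v]$ is a periodic Akhmediev breather of order $m$, with energy $\pi a^2$. At the origin all the $P_k$ project on $(1,1)^T$, which gives the known peak height \cite{Chin}
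\begin{equation}\label{peak}
\phi(0,0)=a+2\sum_{k\in J}\eta_k\ge(1-3\delta)\frac{\pi a^2}2 .
\end{equation}
The inequality holds for large $N$. Indeed, the sum of $2\sqrt{a^2-k^2}$ over $1\le k\le N$ is $\pi a^2/2+O(a)$, and the omitted terms add up to at most $4\delta a^2+4a$.

Setting $\zeta_k=0$ in (\ref{vk}) gives a solution $a'e^{ia^2z}$ with $a'$ constant. Its energy is $\pi a^2$, so $|a'|=a$. Let $\tau=L/N$, with $L\ge1$. For $z\le-\tau$ and $|{\rm Im}\,t|\le\rho$, both $\zeta_k$ and the analytic continuation of $\bar\zeta_k$ are bounded by $e^{(2\rho-cL)N}$. By (\ref{cond}), we can fix $L$ so large that $\phi$ is analytic in this strip and
\begin{equation}\label{flat}
|\phi-a'e^{ia^2z}|\le e^{-2N}\qquad(z\le-\tau,\ |{\rm Im}\,t|\le\rho).
\end{equation}
Later constants may depend on $L$.\\

The central step is to show that the peak survives perturbations of size $e^{-CN}$. A direct Gr\"onwall estimate, with $|\phi|=O(N^2)$ over the distance $\tau$, would only tolerate $e^{-CN^3}$. The corresponding probability would be far too small. We instead remove the breathers, evolve what remains, and put them back. This strategy was used for one soliton on the line by Mizumachi and Pelinovsky \cite{MP}, and transformations built on Floquet solutions are classical \cite{LM}. Here we need estimates that are uniform in the order of the breather.

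{\bf Lemma 2.} {\it There is a constant $C$ such that, if $\psi$ is a smooth periodic solution with $s=\|\psi(-\tau)-\phi(-\tau)\|_{H^2}\le e^{-CN}$, then
\[
|\psi(0,0)-\phi(0,0)|\le e^{CN}\sqrt s .
\]}

{\it Proof.} Call a quantity {\it small} if it is bounded by $e^{CN}\sqrt s$.

{\it Step 1: the monodromy of $\phi$.} We work at $(z,t)=(-\tau,0)$. The monodromy of $q$ is $M_q=\Omega e^{\pi X}\Omega^{-1}$, and $X^2=-(\lambda^2+a^2)$. With $X_k=\Omega X(\lambda_k)\Omega^{-1}$, it follows that
\[
(-1)^kM_q=I+\frac{\pi\lambda_k}{k^2}(\lambda-\lambda_k)X_k+O\big((\lambda-\lambda_k)^2\big).
\]
Since $M_\phi=DM_q\,{\rm adj}D/B$, we obtain
\[
(-1)^kM_\phi(\lambda_k)=I+\frac{\pi\lambda_k}{k^2B'(\lambda_k)}D(\lambda_k)X_k\,{\rm adj}D(\lambda_k).
\]
Normalize $v_k$ and $w_k$ to unit length at this point, and write $x^\perp=(-\bar x_2,\bar x_1)^T$. Up to phases,
\[
D(\lambda_k)=d\,w_k(v_k^\perp)^\dagger,\qquad{\rm adj}D(\lambda_k)=d\,v_k(w_k^\perp)^\dagger,
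\]
with $d\ge B_k$ by (\ref{Dnorm}). Therefore
\[
(-1)^kM_\phi(\lambda_k)=I+\mu\,w_k(w_k^\perp)^\dagger,
\]
where $|\mu|=\pi\eta_kd^2|\det(v_k,X_kv_k)|/(k^2|B'(\lambda_k)|)$. We have $|B'(\lambda_k)|=B_k/(2\eta_k)\le1$. From (\ref{vk}),
\[
|\det(v_k,X_kv_k)|\ge\frac{k^2|\zeta_k|}{2a},\qquad|\zeta_k|\ge e^{-a^2\tau}.
\]
Hence $|\mu|\ge e^{-CN}$.

{\it Step 2: Floquet solutions of $\psi$.} By Duhamel's formula, the matrix $E=(-1)^k(M_\psi-M_\phi)(\lambda_k)$ has norm at most $Ce^{\pi a}s$. Let $x$ be any unit eigenvector of $M_\psi(\lambda_k)$, with components $x_1,x_2$ in the basis $w_k,w_k^\perp$. For some $\nu$,
\[
\mu x_2+(Ex)_1=\nu x_1,\qquad(Ex)_2=\nu x_2 .
\]
Eliminating $\nu$ gives $|\mu||x_2|^2\le2\|E\|$. After a choice of phase, $x-w_k$ is thus small. Let $\tilde w_k$ be the Lax solution of $\psi$ equal to $x$ at $(-\tau,0)$. The solutions $\tilde w_k(z,t+\pi)$ and $\tilde w_k(z,t)$ are proportional at one point, hence everywhere. So $\tilde q=\psi[\tilde w]$ is a {\it periodic} solution.

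{\it Step 3: removing the breathers.} On $z=-\tau$, $0\le t\le\pi$, the norms of $w_k$ and $\tilde w_k$ lie between $e^{-\pi a}$ and $e^{\pi a}$. There $\|\phi\|_{C^1}\le CN$ by (\ref{flat}), and $\|\psi-\phi\|_{C^1}\le Cs$. The equation $f_t=Uf$ shows that $\tilde w_k-w_k$ is small in $C^2$, and that $\|w_k\|_{C^2}\le e^{CN}$. Since $q=\phi[w]$, property (\ref{cond}) implies that $\tilde q-q$ is small in $H^2$ at $z=-\tau$.

The space $H^2$ is an algebra, so the cubic term is $Ca^2$-Lipschitz within distance $1$ of $q$. As $a^2\tau=O(N)$, Gr\"onwall's inequality keeps $\tilde q-q$ small in $H^2$ for $-\tau\le z\le0$.

{\it Step 4: putting them back.} Let $\tilde D$ be the Darboux matrix of the $\tilde w_k$. At $(-\tau,0)$, the difference $\tilde D(\lambda_k)-{\rm adj}D(\lambda_k)$ is small by (\ref{cond}). By (\ref{Dnorm}), the range of $\tilde D(\lambda_k)$ then contains a vector $\tilde v_k$ with $\tilde v_k-v_k$ small. It extends to a Lax solution of $\tilde q$, and $\psi=\tilde q[\tilde v]$ by inversion.

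Along $t=0$, the matrices $V(\lambda_k)$ of $q$ and $\tilde q$ are $O(N^2)$, and their difference is small. Over the distance $\tau$, the difference $\tilde v_k-v_k$ therefore stays small and $|\ln|v_k||=O(N)$. Applying (\ref{cond}) at the origin concludes the proof. $\square$\\

It remains to keep the field close to $\phi$ from the input to $z=-\tau$, in spite of modulational instability. Let $\tau\le\ell\le Z$ and $s_0=e^{-C_1N}$, with $C_1$ a large constant. Unlabeled norms of functions are now $H^2$ norms.

Write $\psi=\phi+(a'/a)e^{ia^2z}u$. For $z\le-\tau$,
\[
u_z=\mathcal Lu+\mathcal R(z,u),\qquad\mathcal Lu=\tfrac i2u_{tt}+ia^2(u+\bar u).
\]
Here $\mathcal R(z,0)=0$. By (\ref{flat}), $\mathcal R$ has Lipschitz constant at most $CNe^{-N}$ on the ball $\|u\|\le e^{-N}$.

On the coefficient $x+iy$ of $\cos2nt$ or $\sin2nt$, the operator $\mathcal L$ acts as
\[
x_z=2n^2y,\qquad y_z=2(a^2-n^2)x .
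\]
This block is hyperbolic for $1\le n\le N$, elliptic for $n>N$ and nilpotent for $n=0$. For $n\ge1$ it becomes normal when $y$ is divided by $\sqrt{|a^2-n^2|}/n$. Because $a=N+\frac12$, this factor lies between $cN^{-1/2}$ and $CN$. Let $\Pi$ be the real-linear spectral projector on the $2N$ growing directions. Then $e^{z\mathcal L}(1-\Pi)$ and $e^{-z\mathcal L}\Pi$ have norms at most $CN^2$ for $0\le z\le Z$.

For $\xi$ in the range of $1-\Pi$ with $\|\xi\|\le s_0$, consider the Lyapunov--Perron equation
\begin{align*}
u(z)={}&e^{(z+\ell)\mathcal L}\xi+\int_{-\ell}^ze^{(z-z')\mathcal L}(1-\Pi)\mathcal R\,dz'\\
&-\int_z^{-\tau}e^{(z-z')\mathcal L}\Pi\mathcal R\,dz'.
\end{align*}
Its right side is a contraction on the ball of radius $e^{-N}$ in $C([-\ell,-\tau];H^2)$. The fixed point solves the equation for $u$ and satisfies $\sup\|u\|\le CN^2s_0$. It starts from $\xi+\Theta(\xi)$, where $\Theta$ is continuous with values in the range of $\Pi$.

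Put $s_1=s_0e^{-Ca^2\ell}$. By the Gr\"onwall estimate of Step 3, changing the input by at most $s_1$ changes $u(-\tau)$ by at most $s_0$. Define
\[
\mathcal E=\big\{u:\|(1-\Pi)u\|\le s_0,\ \|\Pi u-\Theta((1-\Pi)u)\|\le s_1\big\}.
\]
Every smooth solution with $u(-\ell)\in\mathcal E$ has $\|u(-\tau)\|\le CN^2s_0$. For $C_1$ large, Lemma 2 and (\ref{peak}) give
\begin{equation}\label{reach}
|\psi(0,0)|\ge(1-3\delta)\pi a^2/2-1 .
\end{equation}

We next estimate the probability that the centered field (\ref{input}) lies in $\mathcal E$. Its modes $|n|>N$ belong to the range of $1-\Pi$. Their total norm is at most $s_0/2$ with probability at least $e^{-CN^2}$. To see this, require $|g_n|\le s_0/N$ for $N<|n|\le C_2N$, which has probability at least $e^{-CN}$ per mode. For $C_2$ large, the remaining modes have mean square norm at most $s_0^2/16$, and Markov's inequality applies.

Given these modes, the other $4N+2$ real coordinates must lie in a slice of $\mathcal E$. We apply Fubini's theorem in the coordinates $((1-\Pi)u,\Pi u)$, whose distortion is polynomial in $N$. The volume of the slice is at least
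\[
(s_1N^{-C})^{4N+2}\ge e^{-C\ell N^3},
\]
where we used $\ell N\ge1$. On $\mathcal E$ we have $\|u\|\le CN^2s_0$, so $\sum_{|n|\le N}|\hat u_n|^2/S_n\le1$ for $C_1$ large. The Gaussian density on the slice is therefore at least $e^{-CN-1/\varepsilon}$. Altogether,
\begin{equation}\label{smallset}
\mathbb P(\mathcal E)\ge e^{-1/\varepsilon-C\ell N^3}.
\end{equation}

Finally we center this set at $h=\phi(-\ell,\cdot)$. The law (\ref{input}) is invariant under a constant phase, so the factor $(a'/a)e^{-ia^2\ell}$ in the definition of $u$ does not affect (\ref{smallset}). Translation by $h$ multiplies the Gaussian measure by the Cameron--Martin factor
\[
\exp\Big[-\frac1\varepsilon\sum_n\frac{|\hat h_n|^2+2\,{\rm Re}\,(\overline{\hat h_n}\hat u_n)}{S_n}\Big].
\]
We have $|\hat h_0|^2\le\pi a^2$ and, by (\ref{flat}), $|\hat h_n|\le Ce^{-2N-2\rho|n|}$ for $n\ne0$. It follows that
\begin{equation}\label{action}
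\sum_n\frac{|\hat h_n|^2}{S_n}\le\frac{\pi a^2}{S_0}+1,\qquad\sum_n\frac{|\hat h_n\hat u_n|}{S_n}\le1
\end{equation}
whenever $\|u\|\le CN^2s_0$. Thus (\ref{reach}) holds with probability at least
\[
\exp\Big[-\frac1\varepsilon\Big(\frac{\pi a^2}{S_0}+4\Big)-C\ell N^3\Big].
\]
Take the smallest $N$ with $(1-3\delta)\pi a^2/2\ge A+1$. Then $N$ is of order $\sqrt A$, and $\pi a^2\le2A/(1-3\delta)+C\sqrt A$. The condition $\ell\ge\tau$ holds when $\ell\ge CA^{-1/2}$. Renaming $\delta$ gives (\ref{lower}) and completes the proof of the theorem. $\square$\\

The rate has a simple meaning in physical units. Let $\beta_2<0$ and $\gamma$ be the dispersion and Kerr coefficients. Let $n_{\max}$ be the peak of the input spectral density, normalized as the mean energy of one Fourier mode in the window. Then
\[
\frac{2A}{\varepsilon S_0}=\frac{W_s(P)}{n_{\max}},\qquad W_s(P)=2\sqrt{\frac{|\beta_2|P}{\gamma}},
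\]
and $W_s(P)$ is the energy of the fundamental soliton with peak power $P$. The law (\ref{sharp}) is thus a Boltzmann factor for this energy, with $n_{\max}$ as the temperature. It depends neither on the distance nor on the length of the window.

The same estimates give the large-amplitude limit of the instanton problem studied numerically in Refs.~\cite{DGV,AG}, when it is posed for (\ref{nls}) and (\ref{input}). Let $I_z(A)$ be the infimum of $\sum|\hat h_n|^2/S_n$ over the inputs $h$ that reach the amplitude $A$ at distance $z$. Lemma 1 gives $A\le S_0I_z/2+C(1+I_z)^{3/4}$, while (\ref{peak}) and (\ref{action}) give the matching upper bound on $I_z$. Hence $I_z(A)\sim2A/S_0$ as $A\to\infty$, for every $z>0$.

In the regime (i), the neighborhoods of synchronized breathers constructed above account for the whole probability to leading exponential order. This supports the mechanism suggested in Ref.~\cite{WRS}, with breathers whose order grows like $\sqrt A$.

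The theorem has definite limits. When both $z$ and $\varepsilon$ are fixed, it places $-\ln\mathcal P_z(A)$ between $cA$ and $CA^{3/2}$, and we have not closed this gap. The term $zA^{3/2}$ is the cost of delaying the instability in our construction. The constants $A_0$ and $C$ depend on the window, and we make no claim about the range of powers measured in Ref.~\cite{WRS}. For the stationary state we obtain only the upper bound (\ref{upper}). The form $\exp(-\kappa\sqrt P)$ agrees with the tail of the $K_0$ law \cite{ARS,CongyEl}, but that law concerns an infinite window and a narrow spectrum, and we do not prove it.\\

In conclusion, we have shown that the focusing 1D-NLSE turns a Gaussian input into a heavy-tailed field at every positive distance. Averaged along the fiber, the tail is exponential in the amplitude at any mean power. In the regime (i) it is exponential at each distance, with a rate fixed by the soliton energy and the peak spectral density. The next questions are to remove the term $zA^{3/2}$ by exploiting the recurrence of the breathers, and to obtain bounds that are uniform in the window.

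\end{document}
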